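\documentclass[aip,jmp,amsmath,amssymb,reprint]{revtex4-1}

\usepackage{amsthm}
\usepackage{mathrsfs}

\newcounter{main}
\newtheorem{prop}[main]{Proposition}
\newtheorem{cor}[main]{Corollary}
\newtheorem{thm}[main]{Theorem}
\newtheorem{lem}[main]{Lemma}
\newtheorem{prob}[main]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[main]{Definition}
\newtheorem{trm}[main]{Terminology}
\theoremstyle{remark}
\newtheorem{rem}[main]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A no-go theorem for sequential measurement of light}
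\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The \emph{sequential product} $p*q=\sqrt{p}q\sqrt{p}$ of two effects
in a von Neumann algebra stands for the test ``$p$, and then~$q$''.
Gudder and Lat\'emoli\`ere~\cite{gudder} axiomatised it for type~I
factors. Westerbaan and Westerbaan~\cite{westerbaan} did so for
arbitrary von Neumann algebras, starting from the universal properties
of corners and compressions. A good reason to go beyond type~I is that
the local algebras of quantum field theory are not of that type.
Here we ask whether the measurement singled out by these axioms can be
carried out on a quantum field. For the free electromagnetic field,
and for \emph{every} local projection other than $0$ and~$1$, the
answer is no: the measurement would carry signals faster than light,
see Thm~\ref{thm:main}.

To test~$p$ and forget the outcome is to apply the \emph{L\"uders map}
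\begin{equation*}
L_p(a)\ =\ \sqrt{p}\,a\,\sqrt{p}\,+\,\sqrt{1-p}\,a\,\sqrt{1-p}.
\end{equation*}
When $p$ is a projection, this is the ideal yes--no measurement of the
textbooks. Sorkin~\cite{sorkin} found in 1993 that such a map may let
an action performed before it affect an observation made after it,
even though the two are spacelike separated. He pointed out that there
is no criterion to tell which observables are safe, short of a
case-by-case analysis.

A number of cases have since been settled (see~\cite{review} for a
survey): projections onto wave packet states~\cite{sorkin,benincasa},
non-abelian Wilson loops~\cite{beckman}, and products of commuting
observables~\cite{borsten}. Closest to our work, Albertini and
Jubb~\cite{albertini} showed that ideal measurements of one smeared
scalar field signal. Jubb~\cite{jubb} argued from examples that, for
the scalar field, only smeared fields generate causal unitary
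``kicks''. Recently Mandrysch, Simmons and Navascu\'es~\cite{mandrysch}
characterised the causal instruments whose Kraus operators are finite
sums of Weyl operators. These results concern operators of a
prescribed form. We treat all projections and all unitaries of a local
von Neumann algebra, with no assumption on their form, their
regularity, or the energy they inject.

\begin{trm}
Points of Minkowski space are written $(t,x)$, and $\A(O)$ is the von
Neumann algebra of observables of a bounded open set~$O$ in the vacuum
representation. Unless we say otherwise the theory is the free Maxwell
field in $3+1$ dimensions; its definition, and that of its Weyl
operators~$W(h)$, is recalled in Appendix~\ref{app:maxwell}. We put
\begin{equation*}
K\ =\ \{\,(t,x)\colon\ |t|+|x|<1\,\}.
\end{equation*}
Any bounded region lies in~$K$ for a suitable unit of length. We write
$J^+(K)$ and $J^-(K)$ for the causal future and past of~$K$.
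\end{trm}

\begin{dfn}\label{dfn:causal}
\begin{enumerate}
\item A linear map~$\Phi$ on the bounded operators of the vacuum
Hilbert space is \textbf{causal} if
\begin{equation*}
\Phi(\A(O_+))\quad\text{commutes with}\quad\A(O_-)
\end{equation*}
whenever $O_+$ and $O_-$ are spacelike separated bounded open sets
with $O_\pm\cap J^\mp(K)=\varnothing$.
\item A unitary $U\in\A(K)$ is \textbf{bicausal} if both
$a\mapsto U^*aU$ and $a\mapsto UaU^*$ are causal.
\end{enumerate}
\end{dfn}

The first condition is Sorkin's. It says that a unitary applied
in~$O_-$, followed by the operation~$\Phi$ in~$K$, does not affect any
expectation value in~$O_+$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $p\in\A(K)$ be a projection of the free Maxwell field.
If $L_p$ is causal, then $p=0$ or $p=1$.
\end{thm}

Since $p$ may belong to a tiny subregion of~$K$, it does not help to
give the apparatus more room or more time. The same method determines
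the local operations that are causal and can be undone causally.

\begin{thm}\label{thm:unitary}
A unitary $U\in\A(K)$ of the free Maxwell field is bicausal if and
only if it is a scalar multiple of a Weyl operator.
\end{thm}

One might expect Theorem~\ref{thm:main} to follow from the general
principles of quantum field theory. It does not.

\begin{thm}\label{thm:dirac}
For the free massless Dirac field in $1+1$ dimensions there is a
projection $p\in\A(K)$, different from $0$ and~$1$, for which $L_p$ is
causal.
\end{thm}

The link between the first two theorems is that $L_p$ is causal
precisely when $2p-1$ is bicausal. We probe a bicausal unitary with
classical waves. By causality, it cannot make two waves interact if a
null plane separates them (Section~\ref{sec:waves}). Now two parallel
light waves can be approximated by interlocking ``combs'', whose teeth
\emph{are} so separated, and therefore they do not interact either
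(Section~\ref{sec:combs}). From this we deduce that the unitary acts
linearly on the field (Section~\ref{sec:linearity}), and then that the
linear map is the identity (Section~\ref{sec:nonexistence}).
Theorem~\ref{thm:dirac} is proven in Section~\ref{sec:existence}.

\section{Waves}\label{sec:waves}

A \textbf{wave} is a smooth map $h\colon\R^4\to\C^3$ with
\begin{equation*}
i\partial_t h=\curl h\qquad\text{and}\qquad\dv h=0.
\end{equation*}
These are Maxwell's equations for $h=E+iB$. We ask for no decay at
infinity. Fix $\chi_1\in C_c^\infty(\{|x|<4\})$ equal to~$1$ for
$|x|\leq3$, and put
\begin{equation*}
\|h\|_\loc\ =\ \|\chi_1\,h(0,\cdot)\|_{H^{-1/2}(\R^3)}.
\end{equation*}
For waves, $h_j\to h$ will mean $\|h_j-h\|_\loc\to0$. Locally uniform
convergence implies this.

By Lemma~\ref{lem:cutoff} every wave~$g$ agrees on~$K$ with an element
$\tilde g$ of the one-particle space~$\hh$, where $g\mapsto\tilde g$ is
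linear and $\|\tilde g\|\leq C\|g\|_\loc$. We obtain an automorphism
\begin{equation*}
\beta_g\colon\A(K)\to\A(K),\quad a\mapsto W(\tilde g)aW(\tilde g)^*.
\end{equation*}
Any other element of~$\hh$ that agrees with~$g$ on~$K$ gives the
same~$\beta_g$ (Lemma~\ref{lem:localisation}), and
$\beta_{g+h}=\beta_g\beta_h$.

We need a supply of waves. Let $\tau=(\tau_1,\tau_2,\tau_3)$ be the
Pauli matrices, and for $\mu,\nu\in\C^2$ put
\begin{align*}
\ee(\mu)\ &=\ \bigl(\mu_1^2-\mu_2^2,\ i(\mu_1^2+\mu_2^2),\
  -2\mu_1\mu_2\bigr),\\
z_{\nu,\mu}\ &=\ \nu^T(t-x\cdot\tau)\mu,\\
P(\mu,\nu)\ &=\ \ee(\mu)\exp(iz_{\nu,\mu}).
\end{align*}
For every entire function~$f$, the map $\ee(\mu)f(z_{\nu,\mu})$ is a
wave (Lemma~\ref{lem:spinor}). In particular $P(\mu,\nu)$ is a wave,
which depends holomorphically on $\mu$ and~$\nu$. A unit vector
$\lambda\in\C^2$ has a \textbf{direction}
$n=\lambda^*\tau\lambda\in S^2$, and it gives a null coordinate
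\begin{equation*}
v\ =\ z_{\bar\lambda,\lambda}\ =\ t-n\cdot x.
\end{equation*}

\begin{dfn}
A \textbf{slab family} along~$\lambda$, of order at most~$r$, is a map
from $C^\infty(\R,\C)$ to the waves of the form
\begin{equation*}
F[f]\ =\ \sum_{\ell=0}^r f^{(\ell)}(v)\,F_\ell,
\end{equation*}
where the $F_\ell\colon\R^4\to\C^3$ are smooth.
\end{dfn}

Maxwell's equations at a point involve only finitely many derivatives
of~$f$ at one value of~$v$. So to check that such a formula defines a
slab family it suffices to take for~$f$ the polynomials, or the
exponentials $e^{i\omega v}$ with $\omega\in\R$. Note that $F[f]$
vanishes where $v\notin\supp f$, and that
\begin{equation}\label{eq:slab}
\|F[f]\|_\loc\ \leq\
C\sum_{\ell=0}^r\|f^{(\ell)}\|_{H^{-1/2}(-5,5)}.
\end{equation}
For example, $f\mapsto f(v)P(\lambda,\nu)$ is a slab family, because
$e^{i\omega v}P(\lambda,\nu)=P(\lambda,\nu+\omega\bar\lambda)$. We call
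the waves $f(v)P(\lambda,\nu)$ \textbf{null waves} along~$\lambda$.
Those with $\nu=0$, namely $f(v)\ee(\lambda)$, are the
\textbf{plane waves} along~$\lambda$.

\emph{From here to the end of Section~\ref{sec:nonexistence}, $U$ is a
bicausal unitary.} For waves (or elements of~$\hh$) $h$ and~$g$ put
\begin{align*}
U_h\ &=\ \beta_h(U),\qquad u(h)\ =\ U^*U_h,\\
c(h,g)\ &=\ u(h)\,\beta_g(u(h))^*\ =\ U^*\beta_h(UU_g^*)\,U_g.
\end{align*}
These unitaries of~$\A(K)$ depend only on the restrictions of $h$
and~$g$ to~$K$. For $h\in\hh$ we have
\begin{equation}\label{eq:u}
U^*W(h)U\ =\ u(h)W(h).
\end{equation}
We write $h\perp g$ if $c(h,g)=1$, and $h\sim g$ if $c(h,g)$ is a
scalar.

\begin{lem}\label{lem:calculus}
\begin{enumerate}
\item The relations $\perp$ and $\sim$ are preserved by sums in either
variable.
\item If $h_j\to h$, $U_{g_j}\to U_g$ strongly, and $h_j\sim g_j$, then
$h\sim g$. The same holds for~$\perp$. The condition on $g_j$ is met
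when $g_j\to g$.
\item If $h_1\sim g$ and $h_2\sim g'$, then $\beta_{g'}$ fixes
$c(h_1+h_2,g)$.
\end{enumerate}
\end{lem}
\begin{proof}
The relation $h\sim g$ says that $\beta_g$ multiplies $u(h)$ by a
phase, and $h\perp g$ says that this phase is~$1$. The automorphisms
$\beta_g$ commute, and
\begin{equation}\label{eq:cocycle}
u(h_1+h_2)\ =\ u(h_2)\,\beta_{h_2}(u(h_1)).
\end{equation}
This gives~1. Point~2 follows from the second formula for~$c$ and the
strong continuity of~$W$.

For~3, note that $\beta_g$ multiplies the last factor
in~\eqref{eq:cocycle} by a phase. So $c(h_1+h_2,g)$ is a multiple of
$u(h_2)\,\beta_g(u(h_2))^*$, and $\beta_{g'}$ multiplies these two
factors by conjugate phases.
\end{proof}

Call two waves \textbf{separated} if, for some direction and some
$v_1<v_2$, one of them vanishes on $\{v\geq v_1\}$ and the other on
$\{v\leq v_2\}$. The next result is the only place where we use that
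$U$ is bicausal.

\begin{prop}\label{prop:separated}
If $h$ and $g$ are separated, then $h\perp g$ and $g\perp h$.
\end{prop}
\begin{proof}
Rotate so that $v=t-x_3$, and say that $h$ vanishes on $\{v\geq v_1\}$.
Then $h(2,\cdot)$ is supported in $\{x_3\geq2-v_1\}$, and it is the
curl of
\begin{equation*}
A(x)\ =\ \int_{-\infty}^{x_3}(h_2,-h_1,0)(2,x_1,x_2,s)\,ds,
\end{equation*}
which is supported in the same half space. Take
$\chi\in C_c^\infty(\R^3)$ equal to~$1$ for $|x|\leq3$, and let
$h'\in\hh$ be given by $h'(2,\cdot)=\curl(\chi A)$. Then $h'=h$ on~$K$,
by finite speed of propagation. Likewise, integrating from $+\infty$,
we find $g'\in\hh$ with $g'=g$ on~$K$ and
$g'(-2,\cdot)=\curl(\chi A')$, where $A'$ is supported in
$\{x_3\leq-2-v_2\}$.

The compact sets $\{2\}\times\supp\chi A$ and
$\{-2\}\times\supp\chi A'$ are spacelike separated, since their spatial
distance exceeds~$4$. Small neighbourhoods $O_+$ and $O_-$ of them are
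as in Definition~\ref{dfn:causal}. By Lemma~\ref{lem:localisation},
$W(h')\in\A(O_+)$ and $W(g')\in\A(O_-)$. So $W(g')$ commutes with
$W(h')$, with $U^*W(h')U$, and with $UW(h')U^*$.

By~\eqref{eq:u}, the first two facts say that $W(g')$ commutes with
$u(h)$, that is, $h\perp g$. The third says that $W(h')$ commutes with
$U^*W(g')U$, and so $g\perp h$ as well.
\end{proof}

\section{Combs}\label{sec:combs}

\begin{prop}\label{prop:comb}
If $h$ and $g$ are null waves along the same~$\lambda$, then
$h\perp g$.
\end{prop}
\begin{proof}
Write $h=f(v)P(\lambda,\nu)$ and $g=\psi(v)P(\lambda,\nu')$. Only the
restrictions to~$K$ matter, so we may assume that $f$ and $\psi$ have
compact support. Pick a smooth $1$-periodic function~$\varrho$ of
mean~$1$, supported in $[0,\frac13]+\mathbb{Z}$, and put
\begin{equation*}
h_j=\varrho(jv)\,h,\qquad g_j=\varrho(jv+\tfrac12)\,g.
\end{equation*}
Both are finite sums of null waves, the ``teeth'', one for each bump
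of~$\varrho$. Every tooth of~$h_j$ is separated from every tooth
of~$g_j$. Hence $h_j\perp g_j$, by Proposition~\ref{prop:separated} and
Lemma~\ref{lem:calculus}.

The functions $\varrho(jv)f(v)$ converge to~$f$ weakly in~$L^2$, and so
in the norm of $H^{-1/2}$ by Rellich's theorem. Thus $h_j\to h$
by~\eqref{eq:slab}. Similarly $g_j\to g$, and so $h\perp g$.
\end{proof}

We will also need combs with much thinner teeth, which converge only
weakly. They can be used because $U$ is transparent to plane waves of
high frequency.

\begin{prop}\label{prop:transparent}
Let $\psi_j$ be smooth functions, supported in one bounded interval,
that converge to~$0$ weakly in $H^{-1/2}(\R)$. Put
$g_j=\psi_j(v)\ee(\lambda)$. Then $U_{g_j}\to U$ strongly.
\end{prop}
\begin{proof}
We use the notation $\Lambda$, $J$, $\sigma$, $\phi$, $\Omega$ of
Appendix~\ref{app:maxwell}.

\emph{(A conjugate pair)}\
We first construct $\xi_j,\eta_j\in\hh$ such that $\xi_j$ agrees with
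$g_j$ on~$K$, $\eta_j$ agrees on~$K$ with a plane wave along~$\lambda$,
and
\begin{equation}\label{eq:pair}
\xi_j\to0\text{ weakly},\qquad\|\eta_j-J\xi_j\|\to0.
\end{equation}
Rotate so that $g_j(0,x)=\theta_j(x_3)\,\ee$ with $\ee=(1,i,0)$. Define
the smooth function $\theta^\circ_j$ by
$\hat\theta^\circ_j(k_3)=i\sgn(k_3)\hat\theta_j(k_3)$, and let
$g^\circ_j$ be the plane wave with
$g^\circ_j(0,x)=\theta^\circ_j(x_3)\,\ee$. Take
$\chi\in C_c^\infty(\R^2)$ equal to~$1$ on the disc of radius~$4$, and
put
\begin{equation*}
f_j=\chi(x_1,x_2)\theta_j(x_3)\,\ee,\quad
f^\circ_j=\chi(x_1,x_2)\theta^\circ_j(x_3)\,\ee.
\end{equation*}
Let $G_j\in\hh$ be the wave whose initial value is $\Lambda^2f_j$, the
divergence-free part of~$f_j$. Then $JG_j$ has initial value
$i\Lambda f_j$.

With $k_\perp=(k_1,k_2)$, both $|\Lambda(k)\ee-\sgn(k_3)\ee|$ and
$|\Lambda(k)^2\ee-\ee|$ are at most $C|k_\perp|/|k|$. Moreover,
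\begin{align*}
\int|\hat\chi(k_\perp)|^2\,|k|^{-1}\,dk_\perp
&\ \leq\ C(1+|k_3|)^{-1},\\
\int|\hat\chi(k_\perp)|^2\,|k_\perp|^2|k|^{-3}\,dk_\perp
&\ \leq\ C(1+|k_3|)^{-3}.
\end{align*}
By the first bound, $\theta_j\mapsto G_j$ is bounded from $H^{-1/2}$
to~$\hh$, so $G_j\to0$ weakly. By the second, the $H^{-1/2}$-norms of
$\Lambda^2f_j-f_j$ and $i\Lambda f_j-f_j^\circ$ are at most
$C\|\theta_j\|_{H^{-3/2}}$, which tends to~$0$ by Rellich's theorem. So
the waves $r_j=g_j-G_j$ and $r_j^\circ=g^\circ_j-JG_j$ tend to~$0$ in
$\|\cdot\|_\loc$. Now take $\xi_j=G_j+\tilde r_j$ and
$\eta_j=JG_j+\tilde r^\circ_j$.

\emph{(Factorisation)}\
Put $u_j=u(g_j)$ and
\begin{equation*}
m_j(s)\ =\ \langle\Omega,u_jW(s\xi_j)\Omega\rangle.
\end{equation*}
By Proposition~\ref{prop:comb}, $u_j$ commutes with $W(s\xi_j)$ and
$W(s\eta_j)$ for all real~$s$, and hence with
$D_j^\pm=\phi(\xi_j)\pm i\phi(\eta_j)$. The vector $D_j^+\Omega$ is the
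one-particle vector $\xi_j+J\eta_j$, which tends to~$0$
by~\eqref{eq:pair}. Using $2\phi(\xi_j)=D_j^++D_j^-$ and
\begin{equation*}
W(s\xi_j)D_j^-\ =\ \bigl(D_j^-+2is\,\sigma(\xi_j,\eta_j)\bigr)W(s\xi_j)
\end{equation*}
on~$\Omega$, we find
\begin{align*}
m_j'(s)\ =\ &-s\,\sigma(\xi_j,\eta_j)\,m_j(s)\\
&+\tfrac i2\langle\Omega,u_jW(s\xi_j)D_j^+\Omega\rangle\\
&+\tfrac i2\langle D_j^+\Omega,u_jW(s\xi_j)\Omega\rangle.
\end{align*}
So $m_j'(s)=-s\|\xi_j\|^2m_j(s)+o(1)$ uniformly for $s\in[0,1]$, and
therefore
\begin{equation}\label{eq:factor}
m_j(1)\ =\ e^{-\|\xi_j\|^2/2}\langle\Omega,u_j\Omega\rangle+o(1).
\end{equation}

\emph{(Conclusion)}\
As $\xi_j\to0$ weakly, the Weyl relations show that the matrix elements
of $W(\xi_j)-e^{-\|\xi_j\|^2/2}$ between vectors $W(h)\Omega$ tend
to~$0$. These vectors are total. So, by~\eqref{eq:u},
\begin{equation*}
m_j(1)\ =\ \langle U\Omega,W(\xi_j)U\Omega\rangle
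\ =\ e^{-\|\xi_j\|^2/2}+o(1).
\end{equation*}
The norms $\|\xi_j\|$ are bounded, so comparison with~\eqref{eq:factor}
gives $\langle\Omega,u_j\Omega\rangle\to1$. Thus $u_j\Omega\to\Omega$.
Since $u_j\in\A(K)$ and $\A(K)'\Omega$ is dense, $u_j\to1$ strongly.
\end{proof}

\begin{cor}\label{cor:thin}
Let $g=\psi(v)\ee(\lambda)$ with $\psi\in C_c^\infty(\R)$. There are
smooth functions $\psi_j$ and $b_j$, supported in one bounded interval,
such that
\begin{enumerate}
\item $b_j=1$ on a neighbourhood of $\supp\psi_j$;
\item $b_j\to0$ in the norm of $H^{1/2}(\R)$;
\item $U_{g_j}\to U_g$ strongly, where $g_j=\psi_j(v)\ee(\lambda)$.
\end{enumerate}
\end{cor}
\begin{proof}
For each $\varepsilon>0$, Lemma~\ref{lem:thin} gives sequences that
satisfy~1, with $\|b_j\|_{H^{1/2}}\leq\varepsilon$ and $\psi_j\to\psi$
weakly in $H^{-1/2}$. They satisfy~3 by
Proposition~\ref{prop:transparent}, because
$U_{g_j}=\beta_g(U_{g_j-g})$. The strong topology on the unitaries is
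metrizable, so we may let $\varepsilon\to0$ along a diagonal sequence.
\end{proof}

\section{Linearity}\label{sec:linearity}

Our next goal is to prove that $h\sim g$ for \emph{all} waves. We start
with polynomial waves~$h$, and use induction on the degree. Let
$\Pol_d$ be the complex span of the waves $\ee(\mu)z_{\nu,\mu}^d$, and
let $\Pol_{<d}=\sum_{d'<d}\Pol_{d'}$. These spaces are finite
dimensional, and $\Pol_{<0}=\{0\}$.

\begin{lem}\label{lem:step}
Suppose that $h\sim g$ for all $h\in\Pol_{<d}$ and all waves~$g$. Let
$F$ be a slab family along~$\lambda$, of order at most $d+1$, which
maps the polynomials of degree less than~$d$ into $\Pol_{<d}$. Then
$F[v^d]\sim g$ for every plane wave~$g$ along~$\lambda$.
\end{lem}
\begin{proof}
We may assume that $g$ is as in Corollary~\ref{cor:thin}; take
$\psi_j$, $b_j$ and $g_j$ from there. Let $f_j$ be the solution of
\begin{equation*}
f_j^{(d)}\ =\ d!\,(1-b_j)
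\end{equation*}
that equals $v^d$ to the left of $\supp b_j$. The derivatives of
$f_j-v^d$ of order at most~$d$ tend to~$0$ in $L^2(-5,5)$. The
derivative of order $d+1$ is $-d!\,b_j'$, which tends to~$0$ in
$H^{-1/2}$. So $F[f_j]\to F[v^d]$ by~\eqref{eq:slab}. By
Lemma~\ref{lem:calculus} it remains to show that $F[f_j]\sim g_j$.

Cover $\supp\psi_j$ by finitely many disjoint open intervals~$I$ on
which $b_j=1$. Accordingly $g_j$ is a finite sum of teeth~$g_I$. On~$I$
the function $f_j$ is a polynomial $q$ of degree less than~$d$ (so
$q=0$ if $d=0$). Write $f_j=q+f^-+f^+$, where the smooth functions
$f^-$ and $f^+$ are supported to the left and to the right of~$I$. Then
$F[q]\sim g_I$ by assumption, and both $F[f^\pm]$ are separated
from~$g_I$. Hence $F[f_j]\sim g_I$, and we may sum over~$I$.
\end{proof}

\begin{prop}\label{prop:linear}
We have $h\sim g$ for all waves $h$ and~$g$.
\end{prop}
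\begin{proof}
Suppose that this holds for $h\in\Pol_{<d}$, and let $h\in\Pol_d$.

\emph{(Splitting~$h$)}\
Let $\lambda$ and $\lambda'$ be unit vectors with different directions.
They form a basis of~$\C^2$. For a polynomial~$f$, let $F_{a,m}[f]$ be
the coefficient of $s^ar^m$ in the wave
\begin{equation*}
\ee(\lambda+s\lambda')\,
f\bigl(z_{\bar\lambda+r\bar\lambda',\,\lambda+s\lambda'}\bigr).
\end{equation*}
The argument of~$f$ is $v$ plus terms that are divisible by $r$ or
by~$s$. So Taylor's formula shows that $F_{a,m}$ extends to a slab
family along~$\lambda$ of order at most $a+m$. It maps polynomials of
degree less than~$d$ into $\Pol_{<d}$.

The wave $\ee(\mu)z_{\nu,\mu}^d$ is homogeneous of degree $d+2$
in~$\mu$ and of degree~$d$ in~$\nu$. Hence $\Pol_d$ is spanned by
\begin{equation*}
F_{a,m}[v^d],\qquad 0\leq a\leq d+2,\quad 0\leq m\leq d,
\end{equation*}
and interchanging $\lambda$ and $\lambda'$ gives the same waves, with
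$(a,m)$ replaced by $(d+2-a,\,d-m)$. One of the numbers $a+m$ and
$(d+2-a)+(d-m)$ is at most $d+1$. So Lemma~\ref{lem:step} applies to
every complex multiple of $F_{a,m}[v^d]$, either along~$\lambda$ or
along~$\lambda'$. Thus $h=h_1+h_2$, where $h_1\sim g$ for all plane
waves $g$ along~$\lambda$, and $h_2\sim g'$ for all plane waves $g'$
along~$\lambda'$.

\emph{(Varying~$\lambda'$)}\
Let $g$ be a plane wave along~$\lambda$. By the third part of
Lemma~\ref{lem:calculus}, $c(h,g)$ is fixed by $\beta_{g'}$ for every
plane wave $g'$ along~$\lambda'$. The splitting of~$h$ depends
on~$\lambda'$, but $c(h,g)$ does not. So $c(h,g)$ is fixed by the plane
waves of all directions but one, and it is a scalar by
Lemma~\ref{lem:total}.

Thus $h\sim g$ for all plane waves~$g$. By Lemmas \ref{lem:calculus}
and~\ref{lem:total} this extends to all waves~$g$, which completes the
induction.

\emph{(General~$h$)}\
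The Taylor series of $P(\mu,\nu)$ has its terms in the $\Pol_d$, and
converges locally uniformly. So $h\sim g$ for every complex multiple
$h$ of $P(\mu,\nu)$. The same two lemmas extend this to all waves~$h$.
\end{proof}

The waves in~$\hh$ are dense in~$\hh$. So $c$ is a continuous
bicharacter on $\hh\times\hh$, by Proposition~\ref{prop:linear}
and~\eqref{eq:cocycle}. It is therefore of the form
\begin{equation*}
c(h,g)\ =\ e^{-2i\sigma(Nh,g)}
\end{equation*}
for a bounded real-linear map $N\colon\hh\to\hh$. Then
$u(h)W(Nh)^*$ commutes with all Weyl operators, and is a scalar. Writing
$T=1+N$, we get from~\eqref{eq:u} that
\begin{equation}\label{eq:T}
U^*W(h)U\ =\ \gamma(h)\,W(Th)
\end{equation}
for phases $\gamma(h)$. By the Weyl relations, $T$ preserves~$\sigma$
and $\gamma$ is a continuous character. The map $T$ is invertible: it
is bounded below since $\|h\|^2=\sigma(Th,TJh)$, and its range is dense
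since the operators~\eqref{eq:T} act irreducibly.

Every continuous character of~$\hh$ arises by conjugating the $W(h)$
with a Weyl operator. So there is $f\in\hh$ such that $V=W(f)^*U$
satisfies
\begin{equation}\label{eq:V}
V^*W(h)V\ =\ W(Th)\qquad\text{for all }h\in\hh.
\end{equation}
In particular, \emph{if $N=0$, then $U$ is a multiple of $W(f)$.}

\section{Non-existence}\label{sec:nonexistence}

For waves $h$ and $g$ put $Nh=N\tilde h$ and
$X(h,g)=\sigma(Nh,\tilde g)$. We have $c(sh,g)=e^{-2isX(h,g)}$ for all
real~$s$. So $X(h,g)$ and $Nh$ depend only on restrictions to~$K$, and
$X(h,g)=0$ when $h$ and $g$ are separated, or are null waves along the
same~$\lambda$.

Below, $ih$ always denotes pointwise multiplication, that is, the
duality rotation $(E,B)\mapsto(-B,E)$. It preserves $\sigma$ and the
norm of~$\hh$, and must not be confused with~$Jh$.

\begin{prop}\label{prop:flip}
We have $N(ih)=-iNh$ for all $h\in\hh$.
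\end{prop}
\begin{proof}
The form
\begin{align*}
S(h,g)\ =\ \ &X(h,g)+X(ih,ig)\\
&+iX(h,ig)-iX(ih,g)
\end{align*}
on waves is continuous, linear in~$h$ and antilinear in~$g$. Fix
$\nu,\nu'\in\C^2$. Then $S(P(\mu,\nu),P(\mu',\nu'))$ is holomorphic
in~$\mu$ and antiholomorphic in~$\mu'$. It vanishes when $\mu=\mu'$,
for then both arguments are null waves along $\mu/|\mu|$. So it
vanishes identically, and $S=0$ by Lemma~\ref{lem:total}. Taking real
parts, we get for $h,g\in\hh$ that
\begin{equation*}
\sigma(N(ih),ig)\ =\ -\sigma(Nh,g)\ =\ \sigma(-iNh,ig).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $U=2p-1$. Then $U=U^*=U^{-1}$, and $UaU=2L_p(a)-a$ for all~$a$. The
identity map is causal, by locality. So if $L_p$ is causal, then $U$ is
bicausal.

From $U^2=1$ and~\eqref{eq:T} we get $T^2=1$, that is,
$N=-\frac12N^2$. By Proposition~\ref{prop:flip} the left-hand side
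anticommutes with~$i$, while the right-hand side commutes with~$i$.
Hence $N=0$, and $U$ is a multiple of some $W(f)$. Now $W(2f)$ is a
scalar, so $f=0$. Thus $U=\pm1$.
\end{proof}

For a general bicausal unitary we do not have $T^2=1$. We use a
dispersion relation instead.

\begin{prop}\label{prop:zero}
For every bicausal unitary, $N=0$.
\end{prop}
\begin{proof}
\emph{($N$ is Hilbert--Schmidt)}\
As $T$ preserves~$\sigma$,
\begin{equation*}
\sigma(Nh,g)+\sigma(h,Ng)\ =\ -\sigma(Nh,Ng).
\end{equation*}
Replacing $h,g$ by $ih,ig$ changes the sign of the left-hand side only.
So $\sigma(Nh,Ng)=0$. With $g=Jh$ this says that
$\re\langle JNh,NJh\rangle=0$, whence
\begin{equation*}
\|Nh\|\ \leq\ \|(NJ-JN)h\|\ =\ \|(TJ-JT)h\|.
\end{equation*}
By~\eqref{eq:V} and Shale's theorem (Theorem~\ref{thm:shale}), $N$ is a
Hilbert--Schmidt operator on the real Hilbert space~$\hh$.

\emph{(A polynomial)}\
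By Proposition~\ref{prop:flip}, the form
\begin{equation*}
Z(h,g)\ =\ X(h,g)-iX(ih,g)
\end{equation*}
is complex bilinear. It vanishes on separated waves, and
$|Z(h,g)|\leq C\|Nh\|\,\|g\|_\loc$. Fix $\mu,\nu\in\C^2$. For a unit
vector~$\lambda$ and $\omega\in\R$ put
\begin{align*}
h_{\lambda,\omega}&=P(\lambda,\nu-\omega\bar\lambda)
 =e^{-i\omega v}P(\lambda,\nu),\\
g_{\lambda,\omega}&=P(\mu+\omega\lambda,\bar\lambda)
 =e^{i\omega v}\,\ee(\mu+\omega\lambda)\exp(iz_{\bar\lambda,\mu}),
\end{align*}
and $R_\lambda(\omega)=Z(h_{\lambda,\omega},g_{\lambda,\omega})$. Since
$\ee(\mu+\omega\lambda)$ is quadratic in~$\omega$, there are slab
families $F$ and $G$ along~$\lambda$ with
$h_{\lambda,\omega}=F[e^{-i\omega v}]$ and
$g_{\lambda,\omega}=G[e^{i\omega v}]$.

By the kernel theorem, $(f,\psi)\mapsto Z(F[f],G[\psi])$ is given by a
compactly supported distribution on~$\R^2$. It is supported on the
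diagonal, because $Z$ vanishes on separated waves. So its value on a
function depends only on finitely many derivatives along the diagonal.
For the function $e^{-i\omega(v-v')}$ these are polynomials
in~$\omega$. Hence $R_\lambda$ is a polynomial.

\emph{(Decay)}\
Put $\omega_0=|\nu|+1$. We claim that
\begin{equation}\label{eq:bessel}
\int_{S^3}\int_{\omega_0}^\infty\|Nh_{\lambda,\omega}\|^2\,
\omega^3\,d\omega\,d\lambda\ <\ \infty.
\end{equation}
Take $\chi\in C_c^\infty(\R^3)$ equal to~$1$ on the unit ball. We have
$\curl h_{\lambda,\omega}=(\omega-\nu^T\lambda)h_{\lambda,\omega}$. So,
for $\omega\geq\omega_0$, the wave $h_{\lambda,\omega}$ agrees on~$K$
with the element $h'_{\lambda,\omega}$ of~$\hh$ with initial value
\begin{equation*}
\frac{\curl(\chi\,h_{\lambda,\omega}(0,\cdot))}{\omega-\nu^T\lambda}
\ =\ a_{\lambda,\omega}(x)\,e^{i\omega n\cdot x}.
\end{equation*}
The amplitudes $a_{\lambda,\omega}$ have a common compact support, and
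each of their derivatives is uniformly bounded. Hence, for $y\in\hh$,
\begin{equation*}
|\re\langle y,h'_{\lambda,\omega}\rangle|
\ \leq\ C\,(\varrho*Y)(\omega n),
\end{equation*}
where $\varrho(k)=(1+|k|)^{-5}$ and $Y(k)=|\hat y(k)|/|k|$. Further,
\begin{equation*}
\int(\varrho*Y)(k)^2\,|k|\,dk\ \leq\ C\|y\|^2.
\end{equation*}
Indeed, the part of~$Y$ on $\{|k|<1\}$ has $L^1$-norm at most $C\|y\|$.
For the rest we use Young's inequality and
$1+|k|\leq(1+|k'|)(1+|k-k'|)$. In polar coordinates we get
\begin{equation*}
\int_{S^3}\int_{\omega_0}^\infty
|\re\langle y,h'_{\lambda,\omega}\rangle|^2\,\omega^3\,
d\omega\,d\lambda\ \leq\ C\|y\|^2.
\end{equation*}
As $N$ is Hilbert--Schmidt, $\|Nh\|^2=\sum_m|\re\langle y_m,h\rangle|^2$
for vectors with $\sum_m\|y_m\|^2<\infty$. This
proves~\eqref{eq:bessel}.

\emph{(Conclusion)}\
We have $\|g_{\lambda,\omega}\|_\loc\leq C\omega^{3/2}$ for
$\omega\geq1$. So by~\eqref{eq:bessel} the polynomial $R_\lambda$ is
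square integrable on $(\omega_0,\infty)$ for almost every~$\lambda$,
and then it is zero. Putting $\omega=0$, we get
\begin{equation*}
Z(P(\lambda,\nu),P(\mu,\bar\lambda))\ =\ 0.
\end{equation*}
By continuity this holds for all unit vectors~$\lambda$, and all $\mu$
and~$\nu$. Since $P(s\mu,\nu)=s^2P(\mu,s\nu)$, it holds for all
$\lambda\in\C^2$. So the entire function
$(\lambda,\lambda')\mapsto Z(P(\lambda,\nu),P(\mu,\lambda'))$ vanishes
when $\lambda'=\bar\lambda$, and therefore everywhere. By
Lemma~\ref{lem:total}, $Z=0$. Thus $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
A bicausal unitary is a multiple of a Weyl operator by
Proposition~\ref{prop:zero} and~\eqref{eq:V}. Conversely, conjugation
by a Weyl operator maps each $\A(O)$ to itself, and so it is causal.
\end{proof}

We obtain, for the Maxwell field, the statement on kicks suggested
in~\cite{jubb}.

\begin{cor}
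Let $a$ be a self-adjoint operator affiliated with $\A(K)$. If
conjugation by $e^{isa}$ is causal for every real~$s$, then
$a=\phi(f)+\alpha$ for some $f\in\hh$ and $\alpha\in\R$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:unitary}, $e^{isa}=\gamma_sW(f_s)$. The map
$s\mapsto f_s$ is additive, and it is continuous because
$|\langle\Omega,e^{isa}\Omega\rangle|=e^{-\|f_s\|^2/2}$. So $f_s=sf$,
and then $\gamma_s=e^{is\alpha}$.
\end{proof}

\section{Existence}\label{sec:existence}

In this section spacetime is $\R^2$, with null coordinates $v=t-x$ and
$v'=t+x$. Thus $K=\{|v|<1,\ |v'|<1\}$.

The massless Dirac field is a representation $f\mapsto\Psi(f)$ of the
canonical anticommutation relations over $L^2(\R)\oplus L^2(\R)$. Here
$f=(f_R,f_L)$ stands for the solution with components $f_R(v)$ and
$f_L(v')$. The vacuum representation is the Fock representation given
by the projection $E=E_0\oplus E_0$, where $E_0$ projects onto positive
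frequencies. Say that $f$ is \emph{localised in}~$O$ if
$\supp f_R\subseteq v(O)$ and $\supp f_L\subseteq v'(O)$. Then $\A(O)$
is the gauge invariant part of the von Neumann algebra generated by the
$\Psi(f)$ with $f$ localised in~$O$.

We use two known facts.
\begin{enumerate}
\item[(a)] If $T$ is unitary and $TE-ET$ is Hilbert--Schmidt, then
there is a unitary~$w$, unique up to a phase, with
$w\Psi(f)w^*=\Psi(Tf)$ for all~$f$.~\cite{shalestinespring} It is gauge
invariant if the Fredholm operator $ETE$ on the range of~$E$ has
index~$0$.~\cite{carey}
\item[(b)] An even operator that commutes with $\Psi(f)$ and
$\Psi(f)^*$ for all $f$ orthogonal to a closed subspace lies in the von
Neumann algebra generated by the $\Psi(f)$ with $f$ in that subspace
(twisted duality).~\cite{baumgartel}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
\emph{(The projection)}\
Pick a real $b\in C_c^\infty(-1,1)$ with
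$\sum_{m\in\mathbb{Z}}b(s+m)^2=1$. The formulas
\begin{equation*}
(M\xi)_R(s)=b(s)\xi(s),\qquad(M\xi)_L(s)=b(s)\xi(s+1)
\end{equation*}
define an isometry $M$ from $L^2(\R/2\mathbb{Z})$ to
$L^2(\R)\oplus L^2(\R)$. The projection $Q=MM^*$ is given by
\begin{equation}\label{eq:Q}
\begin{aligned}
(Qf)_R(s)\ =\ \ &b(s)^2f_R(s)\\
&+b(s)\sum_\pm b(s\pm1)f_L(s\pm1),
\end{aligned}
\end{equation}
and by the same formula with $R$ and $L$ interchanged. Translations
commute with~$E_0$, and the commutator of $E_0$ with a test function is
Hilbert--Schmidt. So (a) applies to $T=1-2Q$, and the index is~$0$ as
$T$ is self-adjoint.

Since $T^2=1$, we may choose the phase of~$w$ so that $w^2=1$. Since
$T\neq1$, $w$ is not a scalar. Since $Tf=f$ whenever both components
of~$f$ vanish on $(-1,1)$, we have $w\in\A(K)$ by~(b). So
$p=\frac12(1+w)$ is a projection in $\A(K)$ other than $0$ and~$1$.

\emph{(Causality)}\
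Let $O_\pm$ be as in Definition~\ref{dfn:causal}, and let $f$ and $g$
be localised in $O_+$ and $O_-$, respectively. We claim that
$\langle g,Tf\rangle=0$.

Spacelike separated points differ in both null coordinates. So $f_R$
and $g_R$ have disjoint supports, and so have $f_L$ and~$g_L$.
By~\eqref{eq:Q}, the term that pairs $g_R$ with $f_L$ vanishes unless
both their supports meet $(-1,1)$. Suppose they do. Then $O_+$ has a
point with $|v'|<1$, and at this point $v\geq1$, because it lies
outside $J^-(K)$. Similarly $O_-$ has a point with $|v|<1$ and
$v'\leq-1$. These two points are timelike separated, a contradiction.
The term that pairs $g_L$ with $f_R$ vanishes for the same reason. This
proves the claim.

Thus $w\Psi(f)w=\Psi(Tf)$ anticommutes with $\Psi(g)$ and $\Psi(g)^*$.
It follows that $w\A(O_+)w$ commutes with $\A(O_-)$. Hence
$L_p(a)=\frac12(a+waw)$ is causal.
\end{proof}

\section*{Remarks}

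\begin{rem}
Theorem~\ref{thm:main} does not say that $p$ cannot be measured. It
says that a causal measurement of~$p$ cannot update the state by the
sequential product. Causal update rules are provided by the framework
of Fewster and Verch.~\cite{fewster,bostelmann,mandrysch}

Nor does it help to blur the test. If $q=\alpha p+\alpha'(1-p)$ for a
projection~$p$ and distinct $\alpha,\alpha'\in[0,1]$, then
$L_q=\kappa\,\id+(1-\kappa)L_p$ with
$\kappa=\sqrt{\alpha\alpha'}+\sqrt{(1-\alpha)(1-\alpha')}<1$. So $L_q$
is causal only if $L_p$ is.
\end{rem}

\begin{rem}
Our theorem and that of Albertini and Jubb~\cite{albertini} do not
contain one another. They treat the scalar field and allow any number
of outcomes, but their projections are all functions of one smeared
field. We treat the Maxwell field and two outcomes, and the projection
is arbitrary. In particular it may depend on infinitely many modes.
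This is no technicality, as the causal projection of
Theorem~\ref{thm:dirac} does so.
\end{rem}

\begin{rem}
What sets light apart is Proposition~\ref{prop:comb}. The size of a
plane light wave in~$K$ is the $H^{-1/2}$-norm of its profile, and in
this norm combs converge. For the Dirac field the relevant norm is that
of~$L^2$, for the scalar field it is that of $H^{1/2}$, and there combs
do not converge. This is reminiscent of the theorem of Weinberg and
Witten,~\cite{weinberg} by which photons carry no covariant conserved
current.
\end{rem}

\begin{rem}
Several of our tools come from elsewhere. The relation $h\perp g$ can
be written $U_{h+g}=U_gU^*U_h$, which has the form of Bogoliubov's
causality condition.~\cite{bogoliubov} Null waves are
classical.~\cite{robinson} The thin combs of Lemma~\ref{lem:thin} use
the critical scaling of Cioranescu and Murat.~\cite{cioranescu} The
projection~\eqref{eq:Q} is a variant of the smooth local projections of
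Coifman and Meyer.~\cite{coifman}
\end{rem}

We have not been able to answer the following questions.

\begin{prob}
Let $p_1,p_2,\dotsc$ be three or more nonzero projections in $\A(K)$
with sum~$1$. Can $a\mapsto\sum_jp_jap_j$ be causal for the Maxwell
field? Can $L_p$ be causal for an effect $p\in\A(K)$ that is not a
scalar?
\end{prob}

\begin{prob}
Does Theorem~\ref{thm:main} hold for the scalar field and the Dirac
field in $3+1$ dimensions?
\end{prob}

\appendix

\section{The Free Maxwell Field}\label{app:maxwell}

\begin{trm}
\begin{enumerate}
\item The \textbf{one-particle space}~$\hh$ consists of the
distributional solutions of $i\partial_th=\curl h$, $\dv h=0$ with
\begin{equation*}
\|h\|^2\ =\ \int|\hat h(k)|^2\,\frac{dk}{|k|}\ <\ \infty,
\end{equation*}
where $\hat h$ is the unitary Fourier transform of $h(0,\cdot)$. Let
$\Lambda$ be the Fourier multiplier $\Lambda(k)a=ik\times a/|k|$. Its
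square is the projection onto divergence-free fields. The complex
structure $J=i\Lambda$ makes $\hh$ a complex Hilbert space. Its inner
product is antilinear in the first variable, and we put
\begin{equation*}
\sigma(h,g)\ =\ \im\langle h,g\rangle\ =\ \re\langle Jh,g\rangle.
\end{equation*}
If $h(t,\cdot)=\curl A$ for some~$t$ and some test function~$A$, then
\begin{equation}\label{eq:sigma}
\sigma(h,g)\ =\ \im\int\overline{A(x)}\cdot g(t,x)\,dx.
\end{equation}

\item On the symmetric Fock space over~$\hh$, with vacuum~$\Omega$, we
have the \textbf{fields} $\phi(h)=a(h)+a^*(h)$ and the \textbf{Weyl
operators} $W(h)=e^{i\phi(h)}$. They satisfy
\begin{align*}
W(h)W(g)\ &=\ e^{-i\sigma(h,g)}W(h+g),\\
\langle\Omega,W(h)\Omega\rangle\ &=\ e^{-\|h\|^2/2}.
\end{align*}
The Weyl operators act irreducibly, and $W$ is strongly
continuous.~\cite{bratteli}

\item For $A\in C_c^\infty(\R^4,\C^3)$ define $[A]\in\hh$ by
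$\sigma([A],g)=\im\iint\bar A\cdot g\,dx\,dt$. The operators
$\phi([A])$ are the smeared electric and magnetic fields. The
\textbf{local algebra} $\A(O)$ is the von Neumann algebra generated by
the $W([A])$ with $\supp A\subseteq O$. The algebras of spacelike
separated sets commute, and $\A(K)'\Omega$ is dense by the
Reeh--Schlieder theorem.~\cite{haag}
\end{enumerate}
\end{trm}

\begin{thm}[Shale]\label{thm:shale}
Let $T$ be a bounded invertible real-linear map on~$\hh$ that
preserves~$\sigma$. If there is a unitary~$V$ with $V^*W(h)V=W(Th)$ for
all~$h$, then $TJ-JT$ is Hilbert--Schmidt.
\end{thm}
\begin{proof}
See~\cite{shale}.
\end{proof}

\begin{lem}\label{lem:localisation}
Let $h\in\hh$.
\begin{enumerate}
\item If $h$ vanishes on~$O$, then $W(h)$ commutes with $\A(O)$.
\item If $h(t_0,\cdot)=\curl A_0$ for a test function~$A_0$, then
$W(h)\in\A(O)$ for every open $O\supseteq\{t_0\}\times\supp A_0$.
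\end{enumerate}
\end{lem}
\begin{proof}
The first point follows from the definition of~$[A]$. For the second,
put $A_t=A_0-i\int_{t_0}^th(s,\cdot)\,ds$. Then $\curl A_t=h(t,\cdot)$,
and $A_t$ is supported within distance $|t-t_0|$ of $\supp A_0$. Take a
real test function~$\varrho$ with integral~$1$, supported close
to~$t_0$. By~\eqref{eq:sigma} we have $h=[A]$ for
$A(t,x)=\varrho(t)A_t(x)$.
\end{proof}

\begin{lem}\label{lem:cutoff}
There is a linear map $g\mapsto\tilde g$ from the waves to the waves
in~$\hh$ with compactly supported initial value, such that
$\tilde g=g$ on~$K$ and $\|\tilde g\|\leq C\|g\|_\loc$.
\end{lem}
\begin{proof}
Put $f=\chi_1g(0,\cdot)$ and $A_1=\curl(-\Delta)^{-1}f$. As the support
of~$f$ lies in a fixed ball, $|\hat f(k)|\leq C\|g\|_\loc$ for
$|k|\leq1$. Since $|k|^{-2}$ is locally integrable, we get
$\|A_1\|_{H^{1/2}}\leq C\|g\|_\loc$. Let
\begin{equation*}
r\ =\ f-\curl A_1\ =\ -\nabla(-\Delta)^{-1}\dv f.
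\end{equation*}
The function $\dv f$ vanishes for $|x|<3$. So on $\{|x|\leq2\}$ the
field $r$ is divergence free, and its $C^1$-norm is at most
$C\|g\|_\loc$. There it is the curl of
$A_2(x)=\int_0^1s\,r(sx)\times x\,ds$. Take
$\chi\in C_c^\infty(\{|x|<2\})$ equal to~$1$ on the unit ball, and let
$\tilde g$ have initial value $\curl(\chi(A_1+A_2))$. Then
$\|\tilde g\|\leq\|\chi(A_1+A_2)\|_{H^{1/2}}\leq C\|g\|_\loc$. Finally
$\tilde g=g$ on~$K$, by finite speed of propagation.
\end{proof}

\begin{lem}\label{lem:spinor}
For entire~$f$, the map $\ee(\mu)f(z_{\nu,\mu})$ is a wave.
\end{lem}
\begin{proof}
Write $\ee=\ee(\mu)$ and $z_{\nu,\mu}=\omega t-k\cdot x$, where
$\omega=\nu^T\mu$ and $k=\nu^T\tau\mu$. We must show that
$k\cdot\ee=0$ and $ik\times\ee=\omega\ee$. The matrix $\ee\cdot\tau$ is
the product of the column $2\mu$ and the row $(-\mu_2,\mu_1)$. So
$(\ee\cdot\tau)\mu=0$. Multiplying on the left by $\nu^T$ gives the
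first equation. Multiplying by $\nu^T\tau_j$ gives the second, because
$\tau_j(\ee\cdot\tau)=\ee_j+i(\ee\times\tau)_j$.
\end{proof}

\begin{lem}\label{lem:total}
Fix $n_0\in S^2$, and consider the complex multiples of the plane waves
$P(\lambda,\omega\bar\lambda)$, where $\omega\in\R$ and $\lambda$ is a
unit vector whose direction is not~$n_0$.
\begin{enumerate}
\item Every wave agrees on~$K$ with a locally uniform limit of finite
sums of these waves.
\item An element of $\A(K)$ that is fixed by $\beta_g$ for all these
waves~$g$ is a scalar.
\end{enumerate}
\end{lem}
\begin{proof}
The initial value of $P(\lambda,\omega\bar\lambda)$ is
$\ee(\lambda)e^{-i\omega n\cdot x}$, and
$in\times\ee(\lambda)=\ee(\lambda)$. So the vectors $\ee(\lambda)$ with
directions $\pm k/|k|$ span $\{a\in\C^3\colon k\cdot a=0\}$. For any
wave~$g$, Fourier inversion therefore writes $\tilde g$ as an
absolutely convergent integral of plane waves. Approximating it by
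finite sums gives~1. Hence an element as in~2 commutes with $W(g)$ for
all waves $g$ in~$\hh$, and these are dense in~$\hh$.
\end{proof}

\section{Thin Combs}

\begin{lem}\label{lem:thin}
Let $\psi\in C_c^\infty(-L,L)$ and $\varepsilon>0$. There are sequences
$\psi_j$ and $b_j$ in $C_c^\infty(-L-1,L+1)$ such that $b_j=1$ on a
neighbourhood of $\supp\psi_j$, $\|b_j\|_{H^{1/2}}\leq\varepsilon$, and
$\psi_j\to\psi$ weakly in $H^{-1/2}(\R)$.
\end{lem}
\begin{proof}
Fix $M\geq1$ and put $\delta=e^{-Mj}$. We discard small~$j$, and let
$m$ run over the integers with $|m|\leq Lj$.

\emph{(The functions~$\psi_j$)}\
Take $\varrho\in C_c^\infty(-1,1)$ with integral~$1$, and put
\begin{equation*}
\psi_j(s)\ =\ \frac1{j\delta}\sum_m\psi\Bigl(\frac mj\Bigr)\,
\varrho\Bigl(\frac{s-m/j}{\delta}\Bigr).
\end{equation*}
Then $\psi_j\to\psi$ as distributions, so it suffices to bound
$\|\psi_j\|^2_{H^{-1/2}}$. This is a quadratic form in~$\psi_j$ whose
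kernel is at most $C(1+\log^+|s-s'|^{-1})$ in absolute value. The terms
with $m=m'$ contribute $O(j\cdot j^{-2}\cdot Mj)=O(M)$. The others
contribute at most
\begin{equation*}
\frac{C}{j^2}\sum_{m\neq m'}\Bigl(1+\log^+\frac{2j}{|m-m'|}\Bigr)
\ =\ O(1).
\end{equation*}

\emph{(The functions~$b_j$)}\
Take a smooth $\kappa\colon\R\to[0,1]$ which is $0$ on
$(-\infty,\frac12]$ and $1$ on $[1,\infty)$. The function
$y\mapsto\kappa(\log|y|/\log\delta)$ on~$\R^2$ is smooth, equals~$1$
for $|y|\leq\delta$, and vanishes for $|y|\geq\sqrt\delta$. The square
of its $H^1$-norm is $O(1/\log\delta^{-1})=O(1/(Mj))$. Its translates
to the points $(m/j,0)$ have disjoint supports, so the square of the
$H^1$-norm of their sum is $O(1/M)$. Let $b_j$ be the restriction of
this sum to the first axis. By the trace theorem
$\|b_j\|_{H^{1/2}}^2\leq C/M$, where $C$ does not depend on $j$ or~$M$.
Now take $M$ large.
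\end{proof}

\end{document}
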